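\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
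\newcommand{\mfh}{\mathfrak{h}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[$Z$-critical metrics by minimisation]{$Z$-critical K\"ahler metrics by minimising the $Z$-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dervan's theorem that an analytically K-semistable, asymptotically $Z$-stable polarised manifold carries $Z$-critical K\"ahler metrics in the large volume regime. A resolvent turns the sixth order equation into a regular perturbation of the constant scalar curvature equation. We then minimise the $Z$-energy along one orbit in the Kuranishi space, where it is the sum of a character and a bounded function. The proof uses neither approximate solutions nor the moment map flow, and it removes several technical hypotheses on the central charge.
\end{abstract}

\maketitle

\section{Introduction}

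Constant scalar curvature K\"ahler (cscK) metrics and K-stability form one pair in a larger family. Guided by Bridgeland's stability conditions, Dervan \cite{dervan} attaches to each \emph{central charge} $Z$ a notion of \emph{$Z$-stability} for polarised varieties, and a sixth order equation whose solutions are the \emph{$Z$-critical K\"ahler metrics}. If the polarisation is scaled by $k\to\infty$, these tend to K-stability and to the cscK equation. The delicate case is therefore that of a strictly K-semistable manifold, where the lower order terms of $Z$ decide whether solutions exist.

A polarised manifold is \emph{analytically K-semistable} if it has a test configuration whose central fibre is smooth and carries a cscK metric. We call this fibre its \emph{cscK degeneration}. Our purpose is to give a simpler proof of the main theorem of \cite{dervan}.

\begin{theorem}\label{intro-thm}
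Let $(X,L)$ be an analytically K-semistable polarised manifold whose cscK degeneration has unobstructed deformations, and let $Z$ be an admissible central charge. If $(X,L)$ is asymptotically $Z$-stable, then $c_1(L)$ contains a $Z_k$-critical K\"ahler metric for every $k\gg0$.
\end{theorem}

Our hypotheses are weaker than those of \cite[Theorems 1.1 and 3.1]{dervan}. Admissibility there includes the conditions $\Rea\rho_{n-3}=0$ and $\theta_2=\theta_3=0$, which Dervan expected to be removable and which we do not need. We also never use discreteness of the automorphism group. Section \ref{sec:higher} treats central charges with higher Chern classes.

Put $\epsilon=1/k$. Let $B$ be the Kuranishi space of the cscK degeneration, $G$ the reductive group acting locally on it, and $b\in B$ a point representing $X$. The proof has three steps.
\begin{enumerate}[(i)]
\item The equation has the shape
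\[
(1-c\epsilon\Delta)(\hat S-S)+\epsilon\,(\text{fourth order})+\epsilon^2(\text{sixth order})=0,\qquad c>0.
\]
We apply the resolvent $(1-c\epsilon\Delta_0)^{-1}$ of the fixed cscK metric. The contraction mapping theorem then solves the equation on every fibre over $B$, up to a finite dimensional error, with constants independent of $\epsilon$.
\item The $Z$-energy of the resulting metric at the point $gb$ is, up to a constant,
\[
\chi_\epsilon(g)+|gb|^2+O(|gb|^3+\epsilon),
\]
where $\chi_\epsilon:G\to\R$ is a character of size $O(\epsilon)$. The character arises because an invariant pluriharmonic function on $G$ is one.
\item We minimise this function over $\{g:|gb|\le r\}$. Stability, for finitely many test configurations, makes $\chi_\epsilon$ proper on this set. The term $|gb|^2$ keeps the minimum away from the boundary. At the minimum the finite dimensional error vanishes.
\end{enumerate}

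The proof in \cite{dervan} also passes through the Kuranishi space, following Sz\'ekelyhidi \cite{szekelyhidi} and Br\"onnle \cite{bronnle}. We keep that framework, together with Dervan's $Z$-energy and his idea of perturbing the K\"ahler form fibre by fibre. In \cite{dervan}, however, the inverse of the linearisation is only bounded by $C\epsilon^{-2}$. This calls for high order approximate solutions, a model operator, and an infinite dimensional moment map to identify the terms of the linearisation. Step (i) replaces all of these.

The finite dimensional problem is solved in \cite{dervan} by the local Kempf--Ness theorem of \cite{DMS}, which rests on the convergence of the moment map flow. Dervan--Hallam \cite{DH} have since given a direct proof of the moment map property. Later work on related semistable problems continues to use the flow \cite{ortu,OS,ST,APS}, although Sektnan--Tipler \cite{ST}, who also reduce stability to finitely many conditions, avoid it when $G$ is abelian. Steps (ii) and (iii) work for every $G$, and they need neither a flow nor convexity of the energy.

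The individual devices are classical. Preconditioning by a resolvent is standard for singular perturbations. Fibre integrals as curvatures of energy functionals go back to Fujiki--Schumacher \cite{FS}, and Tosatti \cite{tosatti} studied the K-energy along degenerations in the Kuranishi space. Minimising a norm twisted by a character is King's version \cite{king} of the Kempf--Ness argument. Proposition \ref{proper} adapts Richardson's proof of the Hilbert--Mumford criterion \cite{birkes}, and the local action of $G$ is built using orbit convexity, as in Heinzner \cite{heinzner}. No result of \cite{dervan} or \cite{DMS} is used in the proof.

\section{$Z$-stability and $Z$-critical K\"ahler metrics}

We recall the definitions of \cite{dervan} and then expand the equation in $\epsilon$. Throughout, $(X,L)$ is a smooth polarised variety of dimension $n\ge2$. (On a curve the equation is the cscK equation.) If $L$ is only a $\Q$-line bundle, constructions with line bundles are carried out on a multiple.

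\subsection{Stability conditions}

Fix complex numbers $\rho_0,\dots,\rho_n$ with $\rho_n=i$, and a polynomial $f(K_X)=\sum_j a_jK_X^j$ with $a_0=a_1=1$. Fix also closed complex $(q,q)$-forms $\theta_q$ on $X$ with $\theta_0=1$, and let $\Theta$ be the class of $\theta=\sum_q\theta_q$. The associated \emph{central charge} is
\[
Z_k(X,L)=\sum_{l=0}^n\rho_lk^l\int_XL^l\cdot f(K_X)\cdot\Theta .
\]

A \emph{test configuration} is a normal, $\Q$-Gorenstein, $\C^*$-equivariant flat polarised family $(\Y,\M)\to\C$ whose nonzero fibres are $(X,L)$. It is \emph{trivial} if it is $X\times\C$ with $\C^*$ acting trivially on $X$. We compactify it trivially over $\infty\in\pr^1$ and put
\[
Z_k(\Y,\M)=\sum_{l=0}^n\frac{\rho_lk^l}{l+1}\int_\Y\M^{l+1}\cdot f(K_{\Y/\pr^1})\cdot\Theta .
\]
Here $\Theta$ is pulled back from $X$ to a resolution of the birational map $X\times\pr^1\dashrightarrow\Y$, and the intersection numbers are taken there.

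\begin{definition}
$(X,L)$ is \emph{asymptotically $Z$-stable} if every non-trivial test configuration satisfies $\Ima\big(Z_k(\Y,\M)/Z_k(X,L)\big)>0$ for all $k\gg0$. The threshold for $k$ may depend on the test configuration.
\end{definition}

\subsection{$Z$-critical K\"ahler metrics}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and, for a K\"ahler metric $\omega$,
\[
\Ric\omega=-dd^c\log\omega^n,\qquad S=\frac{n\Ric\omega\wedge\omega^{n-1}}{\omega^n},\qquad \Delta\psi=\frac{n\,dd^c\psi\wedge\omega^{n-1}}{\omega^n}.
\]
Thus $\Delta\le0$, and varying $\omega$ by $dd^c\psi$ varies $\Ric\omega$ by $-dd^c\Delta\psi$. This is the normalisation of $\Delta$ that the variational theory of \cite{dervan} requires; compare \cite[Section 2.1]{DH}. The average of $S$ is denoted $\hat S$.

For a polynomial $P(u,v)$ whose coefficients are closed forms, with total degree $(n+1,n+1)$ when $u,v$ are $(1,1)$-forms, define
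\[
P[\omega]=\frac{P_u(\omega,\Ric\omega)}{\omega^n}-\Delta\left(\frac{P_v(\omega,\Ric\omega)}{\omega^n}\right),
\]
where subscripts denote partial derivatives. With $\epsilon=1/k$, set
\[
P_\epsilon(u,v)=\sum_{l+j+q=n}\frac{\rho_la_j\epsilon^{n-l}}{l+1}\,u^{l+1}(-v)^j\theta_q,\qquad \tilde Z_\epsilon(\omega)=P_\epsilon[\omega].
\]
For $\omega\in c_1(L)$ we have $\int_X\tilde Z_\epsilon(\omega)\,\omega^n=z_\epsilon$, where $z_\epsilon=\epsilon^nZ_k(X,L)$.

\begin{definition}
A K\"ahler metric $\omega\in c_1(L)$ is \emph{$Z_k$-critical} if $\Ima(\bar z_\epsilon\tilde Z_\epsilon(\omega))=0$ and $\Rea(\bar z_\epsilon\tilde Z_\epsilon(\omega))>0$.
\end{definition}

From now on we assume
\begin{equation}\label{signs}
\theta_1=0,\qquad \Rea\rho_{n-1}<0,\qquad \Rea(a_2\rho_{n-2})>0 .
\end{equation}
(In \cite{dervan}, $a_2=1$.) Define
\[
Q_\epsilon=\frac{n}{\epsilon L^n|\Rea\rho_{n-1}|}\Ima(\bar z_\epsilon P_\epsilon),\qquad F_\epsilon(\omega)=Q_\epsilon[\omega].
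\]
The equation to be solved is $F_\epsilon(\omega)=0$. Note that $\int_XF_\epsilon(\omega)\,\omega^n=0$ always.

\begin{lemma}\label{expansion}
$Q_\epsilon$ is a polynomial in $\epsilon$, with $Q_0=\frac{\hat S}{n+1}u^{n+1}-u^nv$. Hence $F_0=\hat S-S$. Moreover there is a constant $c>0$ with
\begin{equation}\label{shape}
F_\epsilon=(1-c\epsilon\Delta)F_0+\epsilon A+\epsilon^2A'_\epsilon .
\end{equation}
Here $A$ and $A'_\epsilon$ are nonlinear differential operators of order at most four and six in the K\"ahler potential, and $A'_\epsilon$ is polynomial in $\epsilon$.
\end{lemma}

\begin{proof}
We have $z_\epsilon=iL^n+\epsilon\rho_{n-1}K_X\cdot L^{n-1}+O(\epsilon^2)$ and
\[
P_\epsilon=\frac{i\,u^{n+1}}{n+1}-\epsilon\frac{\rho_{n-1}}{n}u^nv+\epsilon^2\frac{\rho_{n-2}}{n-1}u^{n-1}(a_2v^2+\theta_2)+O(\epsilon^3).
\]
Multiplying out gives $Q_0$. It also shows that the coefficient of $\epsilon$ in $Q_\epsilon$ is
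\[
-\frac{nc}{2}\,u^{n-1}v^2,\qquad c=\frac{2\Rea(a_2\rho_{n-2})}{(n-1)|\Rea\rho_{n-1}|},
\]
plus a constant multiple of $u^nv$ and terms not involving $v$. Only the displayed monomial has a nonzero Laplacian term, and this term is $c\Delta S=-c\Delta F_0$.
\end{proof}

\section{Existence on asymptotically $Z$-stable manifolds}

We now prove Theorem \ref{intro-thm}. The central charge is \emph{admissible} if \eqref{signs} holds and $\theta$ extends equivariantly to the Kuranishi family of the cscK degeneration. We begin by describing this family and making the second condition precise.

\subsection{The Kuranishi family}\label{sec:kuranishi}

Write the cscK degeneration as $(M,\omega,J_0)$. Let $\D=\bar\partial\nabla^{1,0}$, and let $\mfh$ be its kernel on real functions. Let $K$ be the connected group of Hamiltonian isometries, replaced by a finite cover which is the product of a torus and a simply connected group. Then $\mfh$ consists of the Hamiltonians of elements of $\mfk=\Lie K$, including the constants.

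An almost complex structure compatible with $\omega$ is described by its Beltrami differential $\mu\in\Omega^{0,1}(T^{1,0})$. In a unitary coframe $e^j$ for $J_0$, the matrix of $\mu$ is symmetric and the new $(1,0)$-forms are $e^j+\sum_l\mu^j_l\bar e^l$. Let $V$ be the finite dimensional space of symmetric $\mu$ with $\bar\partial\mu=0$ and $\D^*\mu=0$. It is a unitary representation of $K$ for the norm $|\mu|^2=\int_M\tr(\mu\bar\mu)\,\omega^n$. We use two standard results.

\begin{enumerate}[(a)]
\item \emph{Kuranishi's theorem} \cite[Lemma 6.1]{CS}, \cite[proof of Proposition 7]{szekelyhidi}. There are a ball $B\subset V$ about $0$ and a $K$-equivariant holomorphic map $x\mapsto\mu_x=x+O(|x|^2)$ on $B$, defining compatible almost complex structures $J_x$, with the following property. Every compatible integrable $J$ near $J_0$ is isomorphic to some $J_x$, by a map preserving $[\omega]$, and $x\to0$ as $J\to J_0$.
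\item \emph{The linearisation of $S$ at a cscK metric.} In the direction $\mu$ it is a constant multiple of $\Rea\D^*\mu$ \cite{donaldson-moment}, \cite[Section 3]{szekelyhidi}, and so it vanishes on $V$. In the direction of a K\"ahler potential it is $-\mathbb L$, where $\mathbb L$ is a positive multiple of $\D^*\D$ \cite[Lemma 4.4]{book}. The operator $\mathbb L$ is real, elliptic and self-adjoint, with kernel $\mfh$.
\end{enumerate}

All that we use of unobstructedness is that every $J_x$ is integrable. Then $\X=B\times M$, with the complex structure of $B$ on the first factor and $J_x$ on the second, is a complex manifold on which $K$ acts holomorphically. The pullback of $\omega$ is a closed $K$-invariant $(1,1)$-form on $\X$, again denoted $\omega$. It restricts to a K\"ahler metric $\omega_x$ on each fibre $\X_x$. For $\xi\in\mfk$ we have
\begin{equation}\label{hamiltonian}
\Lie_{J\xi}\omega=dd^ch_\xi\quad\text{on }\X,
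\end{equation}
where $h_\xi\in\mfh$ is a fixed nonzero multiple of the mean zero Hamiltonian of $\xi$.

By Moser's lemma, the fibres of the test configuration degenerating $X$ to $(M,J_0)$ give compatible complex structures converging to $J_0$. By (a), there are therefore points $b$ arbitrarily close to $0$ with $(X,c_1(L))\cong(\X_b,[\omega])$. Given such a point, choose a Hermitian metric on $L$ with curvature $\omega_b$, and pull back its Chern connection from $M$ to $\X$. This gives a holomorphic Hermitian line bundle $\cL$ with curvature $\omega$ and $\cL_b=L$. As the action of $K$ is Hamiltonian, it lifts to $\cL$, preserving the metric and connection.

Let $G=K^\C$. Each $g\in G$ is uniquely $\gamma e^{i\xi}$ with $\gamma\in K$ and $\xi\in\mfk$. Put
\[
\U=\{(g,x)\in G\times B: gx\in B\},\qquad U_x=\{g\in G:gx\in B\}.
\]
Since $s\mapsto|e^{is\xi}x|^2$ is convex, $U_x$ retracts onto $K$ along the paths $\gamma e^{is\xi}$, $0\le s\le1$. In particular $U_x$ and $\U$ are connected. The complexified vector fields of $\mfk$ define a flat holomorphic connection on the pullback of $(\X,\cL)$ by $U_x\ni g\mapsto gx$. Parallel transport exists because $M$ is compact. It has no monodromy, because over $K$ it is the given action. We obtain isomorphisms
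\[
g:(\X_x,\cL_x)\to(\X_{gx},\cL_{gx}),\qquad (g,x)\in\U,
\]
which are holomorphic in $(g,x)$ and compatible with composition.

The extension condition in the definition of admissibility is the following. There are closed $K$-invariant $(q,q)$-forms on $\X$, still denoted $\theta_q$, such that for points $b$ as above and arbitrarily close to $0$,
\begin{equation}\label{theta}
\text{the action map $U_b\times X\to\X$ pulls $\theta$ back to the given form on $X$.}
\end{equation}
This is the hypothesis of \cite[Sections 3 and 3.3.1]{dervan}, where $\theta$ is spread along an orbit having $0$ in its closure and is assumed to extend smoothly. It is vacuous when $\theta=1$. We take $\theta_0=1$ and $\theta_1=0$ on $\X$. Now $F_\epsilon$ is defined on every fibre, and it still has integral zero, since that integral is cohomological.

\subsection{The $Z$-energy}

Let $\Y\to N$ be a proper holomorphic submersion of relative dimension $n$, equipped with closed forms $\theta_q$. For a relatively K\"ahler form $\omega$, let $\Ric\omega$ be the curvature form of the induced metric on $-K_{\Y/N}$. The fibre integral
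\[
\Omega_\epsilon(\omega)=\int_{\Y/N}Q_\epsilon(\omega,\Ric\omega)
\]
is a closed real $(1,1)$-form on $N$. Along a path $\omega_t=\omega+dd^c\psi_t$ of relatively K\"ahler forms,
\[
\frac{d}{dt}Q_\epsilon(\omega_t,\Ric\omega_t)=dd^c\big(\dot\psi_t\,(Q_\epsilon)_u-(\Delta\dot\psi_t)\,(Q_\epsilon)_v\big),
\]
where $\Delta$ is the fibrewise Laplacian of $\omega_t$. Integrating over the fibres, on which $\Delta$ is self-adjoint, gives
\begin{equation}\label{variation}
\frac{d}{dt}\Omega_\epsilon(\omega_t)=dd^c\int_{\Y/N}\dot\psi_t\,F_\epsilon(\omega_t)\,\omega_t^n .
\end{equation}

\begin{lemma}\label{energy}
For cohomologous K\"ahler metrics $\omega,\omega'$ on $X$, or on any $\X_x$, the \emph{$Z$-energy}
\[
E_\epsilon(\omega,\omega')=\int_0^1\!\!\int\dot\psi_t\,F_\epsilon(\omega_t)\,\omega_t^n\,dt
\]
does not depend on the path $\omega_t=\omega+dd^c\psi_t$ joining them. For relatively K\"ahler forms $\omega$ and $\omega'=\omega+dd^c\psi$ on a family with such fibres, the fibrewise energy satisfies
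\begin{equation}\label{curvature}
dd^cE_\epsilon(\omega,\omega')=\Omega_\epsilon(\omega')-\Omega_\epsilon(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Adding constants to $\psi_t$ has no effect, so we must show that the integral vanishes on a loop with $\psi_0=\psi_1=0$. Choose a smooth $\beta:\C\to[0,1]$ which vanishes on an open set and takes the value $1$ somewhere. Let $I(w)$ be the integral along the loop $\beta(w)\psi_t$. Integrating \eqref{variation} in $t$, on the product family over $\C$, gives $dd^cI=0$. So $I$ is harmonic and vanishes on an open set, and hence $I=0$. Formula \eqref{curvature} is the integral of \eqref{variation}.
\end{proof}

In particular $E_\epsilon(\omega,\omega'')=E_\epsilon(\omega,\omega')+E_\epsilon(\omega',\omega'')$. Using linear paths, $E_\epsilon$ extends to a smooth function of $C^6$ potentials, with the same first variation.

\subsection{Reduction to finite dimensions}

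Let $\Delta_0$ be the Laplacian of the cscK metric $\omega_0$, and give the Sobolev space $L^2_s(M)$ the norm $\|(1-\Delta_0)^{s/2}\,\cdot\,\|_{L^2}$. Fix $m=n+5$, so that $L^2_{m-2}$ is an algebra and $L^2_{m+4}\subset C^8$. The point $b$ plays no role in this subsection.

\begin{proposition}\label{reduction}
There are $r_0,C>0$ such that, for all small $\epsilon>0$, there is a smooth map $x\mapsto\phi_x\in L^2_{m+4}$ on $\{|x|<r_0\}$ with
\[
F_\epsilon(\omega_x+dd^c\phi_x)\in(1-c\epsilon\Delta_0)\mfh,\qquad \|\phi_x\|\le C(|x|^2+\epsilon),\qquad\|D_x\phi_x\|\le1 .
\]
Each $\phi_x$ is a smooth K\"ahler potential on $\X_x$.
\end{proposition}

\begin{proof}
Let $R_\epsilon=(1-c\epsilon\Delta_0)^{-1}$. It multiplies an eigenfunction of $-\Delta_0$ with eigenvalue $\nu\ge0$ by $(1+c\epsilon\nu)^{-1}$. So for $\epsilon\le1$,
\begin{equation}\label{resolvent}
\|R_\epsilon\|_{L^2_m\to L^2_m}\le1,\qquad\|\epsilon R_\epsilon\|_{L^2_{m-2}\to L^2_m}\le1+c^{-1}.
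\end{equation}
Evaluate all operators at $\omega_x+dd^c\phi$, and regard them as functions of $(x,\phi)$ near the origin of $V\times L^2_{m+4}$. By \eqref{shape},
\[
R_\epsilon F_\epsilon=F_0+c\,(\epsilon R_\epsilon)(\Delta_0-\Delta)F_0+\epsilon\big(R_\epsilon A+(\epsilon R_\epsilon)A'_\epsilon\big).
\]
The maps $F_0$ and $A$ are smooth with values in $L^2_m$, and the maps $(\Delta_0-\Delta)F_0$ and $A'_\epsilon$ are smooth with values in $L^2_{m-2}$. By (b), $F_0-\mathbb L\phi$ vanishes to second order at the origin. So does $(\Delta_0-\Delta)F_0$, since both factors vanish there. Hence by \eqref{resolvent}
\[
R_\epsilon F_\epsilon=\mathbb L\phi+q_\epsilon(x,\phi)+\epsilon\,e_\epsilon(x,\phi),
\]
where $q_\epsilon$ and $e_\epsilon$ are smooth maps to $L^2_m$, bounded in $C^2$ on a fixed neighbourhood of the origin uniformly in $\epsilon$, and $q_\epsilon$ vanishes to second order at the origin.

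Let $\Pi$ be the $L^2$-orthogonal projection onto $\mfh^\perp$, on which $\mathbb L$ is invertible. For $\phi\in\mfh^\perp$, the condition $R_\epsilon F_\epsilon\in\mfh$ reads
\[
\phi=-\mathbb L^{-1}\Pi\big(q_\epsilon(x,\phi)+\epsilon\,e_\epsilon(x,\phi)\big).
\]
For $|x|,\|\phi\|\le r_0$, the right hand side has norm at most $C(|x|^2+\|\phi\|^2+\epsilon)$, and its derivative has norm at most $C(r_0+\epsilon)$. If $r_0$ is small and $\epsilon\le r_0^2$, it maps the ball $\|\phi\|\le r_0$ into its interior and its derivative has norm at most $1/2$. The fixed point $\phi_x$ is then smooth in $x$ and satisfies both estimates.

Finally, $\phi_x$ is uniformly small in $C^8$, so it is a K\"ahler potential. By \eqref{shape}, the linearisation of $F_\epsilon$ at $\phi_x$ has principal part $-c\epsilon\Delta^3+O(\epsilon^2)$, which is elliptic for small $\epsilon$. A $C^{6,\alpha}$ solution of a smooth nonlinear elliptic equation of order six is smooth \cite[Theorem 11.1]{ADN}.
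\end{proof}

\subsection{The energy along an orbit}

The form $\Omega_\epsilon(\omega)$ of the Kuranishi family is closed, $K$-invariant and polynomial in $\epsilon$. As $B$ is a ball, we can write
\[
\Omega_\epsilon(\omega)=dd^c\Phi_\epsilon,
\]
with $\Phi_\epsilon$ smooth, $K$-invariant and polynomial in $\epsilon$.

\begin{lemma}\label{potential}
We may take $\Phi_0(x)=-\int_M\log\det(1-\mu_x\bar\mu_x)\,\omega^n$. In particular $\Phi_0(x)=|x|^2+O(|x|^3)$.
\end{lemma}

\begin{proof}
Since $\omega$ is pulled back from $M$, we have $\omega^{n+1}=0$. For the same reason, $\Omega_0(\omega)=-\int_{\X/B}\Ric\omega\wedge\omega^n$ is the integral over $p\in M$ of the restriction of $-\Ric\omega$ to the complex submanifold $B\times\{p\}$. On this submanifold $K_{\X/B}$ has the frame $\bigwedge_j\big(e^j+\sum_l(\mu_x)^j_l\bar e^l\big)$, which is holomorphic because $\mu_x$ is holomorphic in $x$. Its squared norm is a constant times $\det(1-\mu_x\bar\mu_x)$. So $\Ric\omega$ restricts to $dd^c\log\det(1-\mu_x\bar\mu_x)$.
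\end{proof}

For the rest of this subsection, fix $b$ satisfying \eqref{theta} and identify $X$ with $\X_b$.

\begin{proposition}\label{character}
There is an $\Ad$-invariant linear form $\chi_\epsilon$ on $\mfk$, polynomial in $\epsilon$ and with $\chi_0=0$, such that for all $g=\gamma e^{i\xi}\in U_b$
\[
E_\epsilon(\omega_b,g^*\omega_{gb})=\chi_\epsilon(\xi)+\Phi_\epsilon(gb)-\Phi_\epsilon(b).
\]
\end{proposition}

\begin{proof}
The action identifies $(X,L)\times U_b$ with the pullback of $(\X,\cL)$ by $g\mapsto gb$, compatibly with $\theta$ by \eqref{theta}. Comparing the two Hermitian metrics on $L$ shows that the pullback of $\omega$ is $\omega_b+dd^c\psi$ for a smooth function $\psi$ on $X\times U_b$. The product form $\omega_b$ has $\Omega_\epsilon(\omega_b)=0$ for degree reasons. So by \eqref{curvature}
\[
u(g)=E_\epsilon(\omega_b,g^*\omega_{gb})-\Phi_\epsilon(gb)+\Phi_\epsilon(b)
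\]
is pluriharmonic on $U_b$. It is also invariant under left multiplication by $K$.

View $\xi\in\mfk$ as the vector field generating left multiplication by $e^{s\xi}$. The function $2\,\partial u(\xi)=\xi u-i(J\xi)u$ is holomorphic. It is purely imaginary, since $\xi u=0$. Hence $(J\xi)u$ is a constant, which we call $\chi_\epsilon(\xi)$. It is linear in $\xi$ and polynomial in $\epsilon$, and it is $\Ad$-invariant because $u$ is $K$-invariant. Integrating along $e^{is\xi}$ from $u(1)=0$ gives the formula.

As $Q_0$ does not involve $\theta$, for $\epsilon=0$ we may let the base point vary. The same argument shows that $E_0(\omega_x,g^*\omega_{gx})-\Phi_0(gx)+\Phi_0(x)$ is pluriharmonic on $\U$, and that its derivative along $J\xi$ is constant on $\U$. At $(1,b)$ this derivative is $\chi_0(\xi)$. At $(1,0)$ it is zero, because $G$ fixes $0$ and $F_0(\omega_0)=0$.
\end{proof}

Stability enters only through the next lemma.

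\begin{lemma}\label{slope}
Suppose $(X,L)$ is asymptotically $Z$-stable. Let $0\ne\eta\in\mfk$ satisfy $e^{2\pi\eta}=1$, and suppose $e^{is\eta}b$ stays bounded as $s\to+\infty$. Then $\chi_\epsilon(\eta)>0$ for all small $\epsilon=1/k$.
\end{lemma}

\begin{proof}
Define $\lambda:\C^*\to G$ by $\lambda(e^{-s})=e^{is\eta}$ for $s\in\C$. Then $t\mapsto\lambda(t)b$ extends to a holomorphic map from the unit disc to $B$. Pull back $(\X,\cL)$ by this map, and glue the result to $(X,L)\times(\pr^1\setminus\{0\})$ by the isomorphisms $\lambda(t):X\to\X_{\lambda(t)b}$. This gives a smooth family $(\Y,\M)\to\pr^1$ with $\M$ relatively ample, so $\Y$ is projective. The action of $\C^*$ on $\pr^1\setminus\{0\}$ extends to $(\Y,\M)$, acting on the central fibre through $\lambda$. We thus have a compactified test configuration, as in \cite{szekelyhidi}. It is non-trivial because $\eta$ is a nonzero vector field on $M$.

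Let $\psi_t$ be the potential of $\lambda(t)^*\omega$ from the previous proof. Let $\beta(t)\in[0,1]$ be a cutoff function supported in the unit disc and equal to $1$ near $0$. The form $\omega_b+dd^c(\beta\psi_t)$ extends to a relatively K\"ahler form $\omega_\Y\in c_1(\M)$, since near the central fibre it is pulled back from $\X$. By \eqref{theta}, the form $\theta$ also extends smoothly to $\Y$. On a resolution of $X\times\pr^1\dashrightarrow\Y$, this extension agrees with the pullback of $\theta$ from $X$, as the two agree on a dense set. Therefore $\epsilon^nZ_k(\Y,\M)=\int_\Y P_\epsilon(\omega_\Y,\Ric\omega_\Y)$. It follows that $\int_{\pr^1}\Omega_\epsilon(\omega_\Y)$ is a positive multiple of $\Ima\big(Z_k(\Y,\M)/Z_k(X,L)\big)$.

By \eqref{curvature}, the function $y(t)=E_\epsilon(\omega_b,\omega_b+\beta(t)dd^c\psi_t)$ satisfies $dd^cy=\Omega_\epsilon(\omega_\Y)$ on $\pr^1\setminus\{0\}$. Near $0$, Proposition \ref{character} shows that $y+\frac12\chi_\epsilon(\eta)\log|t|^2$ is smooth. Since $dd^c\log|t|^2=\delta_0$, and the current $dd^cy$ has total integral zero on $\pr^1$,
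\[
\tfrac12\chi_\epsilon(\eta)=\int_{\pr^1}\Omega_\epsilon(\omega_\Y).\qedhere
\]
\end{proof}

Fix an $\Ad$-invariant norm on $\mfk$.

\begin{proposition}\label{proper}
Suppose $(X,L)$ is asymptotically $Z$-stable. There is a constant $C_b$ and, for each small $\epsilon=1/k$, a number $\delta_\epsilon>0$ such that
\[
\chi_\epsilon(\xi)\ge\delta_\epsilon|\xi|-C_b\,\epsilon\qquad\text{whenever }e^{i\xi}b\in B.
\]
\end{proposition}

\begin{proof}
Let $\mft\subset\mfk$ be the Lie algebra of a maximal torus. Decompose $V=\bigoplus_wV_w$ orthogonally, with $e^{i\eta}$ acting on $V_w$ by $e^{w(\eta)}$ for $\eta\in\mft$. For $\gamma\in K$, let $W(\gamma)$ be the set of weights $w$ for which the component $(\gamma b)_w$ is nonzero. These components stay away from zero on a neighbourhood of $\gamma$. By compactness there are $\gamma_1,\dots,\gamma_N\in K$ and $a>0$ such that every $\gamma\in K$ has an index $j$ with
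\[
|(\gamma b)_w|\ge a\quad\text{for all }w\in W(\gamma_j).
\]

The cone $\sigma_j=\{\eta\in\mft:w(\eta)\le0\text{ for all }w\in W(\gamma_j)\}$ is rational polyhedral. So it is generated by finitely many nonzero $\eta$ with $e^{2\pi\eta}=1$. For each generator, $e^{is\eta}\gamma_jb$ is bounded as $s\to+\infty$. Lemma \ref{slope}, applied to $\Ad_{\gamma_j}^{-1}\eta$, gives $\chi_\epsilon(\eta)>0$ for small $\epsilon$. There are finitely many generators in all, so one threshold for $\epsilon$ serves for every one. Below that threshold there is $\delta_\epsilon\in(0,\epsilon]$ with $\chi_\epsilon(\eta)\ge\delta_\epsilon|\eta|$ on every $\sigma_j$.

Now suppose $e^{i\xi}b\in B$. Choose $\gamma\in K$ with $\eta=\Ad_\gamma\xi\in\mft$, and choose $j$ as above. Since $e^{i\eta}\gamma b=\gamma e^{i\xi}b$ lies in $B$, we get $w(\eta)\le C$ for all $w\in W(\gamma_j)$, with $C$ independent of $\xi$. The polyhedron defined by these inequalities is the sum of a bounded set and its recession cone $\sigma_j$. So $\eta$ lies at bounded distance from $\sigma_j$. The result follows, because $\chi_\epsilon(\xi)=\chi_\epsilon(\eta)$, and $\chi_\epsilon=O(\epsilon)$ as a linear form.
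\end{proof}

\subsection{Minimising the energy}

\begin{proof}[Proof of Theorem \ref{intro-thm}]
We choose a small radius $r<r_0$, then a point $b$ with $|b|\le r/2$ satisfying \eqref{theta}, and finally a small $\epsilon=1/k$. The constants implicit in $O(\cdot)$ below are independent of all three.

Let $\omega'_x=\omega_x+dd^c\phi_x$ be given by Proposition \ref{reduction}. Along the segment from $\omega_x$ to $\omega_x'$ we have $F_\epsilon=O(|x|+\epsilon)$, by \eqref{shape} and $F_0(\omega_0)=0$. Since $\phi_x=O(|x|^2+\epsilon)$, Lemma \ref{potential} gives
\[
\Psi(x):=\Phi_\epsilon(x)+E_\epsilon(\omega_x,\omega'_x)=|x|^2+O(|x|^3+\epsilon).
\]
On the closed set $\{g=\gamma e^{i\xi}\in G:|gb|\le r\}$ consider the function
\[
\E(g)=E_\epsilon(\omega_b,g^*\omega'_{gb})+\Phi_\epsilon(b)=\chi_\epsilon(\xi)+\Psi(gb),
\]
where the second equality is Proposition \ref{character}. By Proposition \ref{proper}, $\E$ is proper and bounded below, so it attains its minimum at some $g$. We have
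\[
\E(1)\le\tfrac14r^2+O(r^3+\epsilon),\qquad\text{while}\qquad\E\ge r^2-C_b\,\epsilon-O(r^3+\epsilon)\quad\text{where }|gb|=r.
\]
With $r$ and then $\epsilon$ small, the minimum is therefore interior. That is, $x=gb$ satisfies $|x|<r$.

We claim that $F_\epsilon(\omega'_x)=0$. By Proposition \ref{reduction}, $F_\epsilon(\omega'_x)=h-c\epsilon\Delta_0h$ for some $h\in\mfh$. Write $h=h_\xi+\text{const}$ with $\xi\in\mfk$. Regard $\phi$ as a function on $\X$ over $\{|x|<r_0\}$. By \eqref{hamiltonian}, moving along $e^{is\xi}g$ changes the K\"ahler potential at the rate $h_\xi+(J\xi)\phi$. The derivative of $\E$ vanishes at $g$, and $F_\epsilon$ has integral zero, so
\[
\int_{\X_x}\big(h+(J\xi)\phi\big)\,(h-c\epsilon\Delta_0h)\,(\omega'_x)^n=0 .
\]
The component of $J\xi$ along $B$ has size $O(r|\xi|)$, and its component along $M$ has size $O(|\xi|)$. The two estimates of Proposition \ref{reduction} thus give $(J\xi)\phi=O((r+\epsilon)|\xi|)$. They also give $(\omega_x')^n=(1+O(r+\epsilon))\,\omega^n$. As $\mfh$ is finite dimensional, $|\xi|$ and $\|h\|_{C^2}$ are $O(\|h\|_{L^2})$. The integral therefore equals $(1+O(r+\epsilon))\|h\|_{L^2}^2$. For $r$ and $\epsilon$ small this forces $h=0$, proving the claim.

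So $g^*\omega'_x\in c_1(L)$ is a smooth K\"ahler metric on $X$ solving $F_\epsilon=0$. The potentials $\phi_x$ are uniformly bounded in $C^6$, so $\bar z_\epsilon\tilde Z_\epsilon(\omega'_x)=L^n+O(\epsilon)$ has positive real part. Hence $g^*\omega'_x$ is $Z_k$-critical.
\end{proof}

\section{Higher Chern classes}\label{sec:higher}

In \cite[Section 4]{dervan}, $f$ may be a polynomial in the Segre classes, or equivalently the Chern classes, of the tangent bundle. On a test configuration with smooth fibres one uses the relative tangent bundle, and stability is required only for such test configurations. A $Z$-critical metric is then defined as a critical point of the $Z$-energy.

Write $f=\sum_jf_j$, with $f_j$ of degree $j$, and suppose
\[
f_0=1,\qquad f_1=K_X,\qquad f_2=a_2K_X^2+a_2'\,c_2(X).
\]
The $f_j$ with $j\ge3$ are arbitrary, and admissibility is defined as before. This includes the setting of \cite[Section 4.3]{dervan}, where the higher classes enter only at order $\epsilon^4$. The further hypothesis made there, that $Z$ is ``analytic'', is not needed.

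\begin{theorem}
Theorem \ref{intro-thm} holds for these central charges.
\end{theorem}

\begin{proof}
All test configurations used above have smooth fibres. The rest of the proof used the form of $Z$ only through Chern--Weil representatives, formula \eqref{variation} and Lemma \ref{expansion}. We check that the last two persist.

Let $\cR$ be $\frac{i}{2\pi}$ times the curvature of the relative tangent bundle. Regard $f_j$ as an invariant polynomial, and put $f_j'(\cR;H)=\frac{d}{ds}\big|_{s=0}f_j(\cR+sH)$. In $P_\epsilon$, replace $a_j(-\Ric\omega)^j$ by $f_j(\cR)$. Let $H_\psi$ be the fibrewise form $dd^c\psi$ with one index raised, so that $\tr H_\psi=\Delta\psi$. The Bott--Chern formula \cite[Proposition 6]{donaldson-asd} says that varying $\omega$ by $dd^c\psi$ varies $f_j(\cR)$ by $-dd^cf_j'(\cR;H_\psi)$. Hence \eqref{variation} holds if $\tilde Z_\epsilon$ is defined by requiring, for all $\psi$,
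\[
\int_X\psi\,\tilde Z_\epsilon(\omega)\,\omega^n=\sum_{l+j+q=n}\rho_l\epsilon^{n-l}\int_X\Big(\psi\,\omega^l\wedge f_j(\cR)-\frac{\omega^{l+1}}{l+1}\wedge f_j'(\cR;H_\psi)\Big)\wedge\theta_q .
\]
Integrating by parts twice shows that $\tilde Z_\epsilon$ is a differential operator of order at most six in the potential, as in \cite{DH}. The right hand side is the first variation of the Bott--Chern functional of \cite[Section 4.2]{dervan}. So the zeros of $F_\epsilon$ are the critical points considered there.

In Lemma \ref{expansion}, the terms with $j\ge3$ contribute only to $\epsilon^2A'_\epsilon$. The class $c_2$ contributes a fourth order term to $\epsilon A$, and no sixth order term at that order in $\epsilon$. Indeed $c_2'(\cR;H_\psi)=\tr H_\psi\tr\cR-\tr(H_\psi\cR)$, so by the symmetries of the K\"ahler curvature tensor
\[
n\,c_2'(\cR;H_\psi)\wedge\omega^{n-1}=\big(S\Delta\psi-\langle\Ric\omega,dd^c\psi\rangle\big)\omega^n=n(n-1)\,dd^c\psi\wedge\Ric\omega\wedge\omega^{n-2},
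\]
which integrates to zero. Thus \eqref{shape} holds with the same constant $c$.
\end{proof}

\end{document}
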